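# A short proof of the hole probability asymptotics for SU(m+1) Gaussian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu found the exponential rate of the probability that an $SU(m+1)$ Gaussian polynomial has no zero in a polydisc of radius $r\ge1$. For $r<1$ he proved upper and lower bounds, which do not match when $m\ge2$. We give an elementary proof, about a page long, that finds the rate for every $m$ and every $r>0$, with an error term. The idea is to use the Taylor coefficients of the logarithm. They are bounded when the polynomial has no zeros, and they depend triangularly on the Gaussian coefficients.

## 1. Introduction

Fix $m\ge1$ and $r>0$, and let $N\ge2$. For $K=(k_1,\dots,k_m)\in\mathbb Z_{\ge0}^m$ put $|K|=k_1+\dots+k_m$. The $SU(m+1)$ Gaussian polynomial of degree $N$ is
$$
s_N(z)=\sum_{|K|\le N}c_K\binom NK^{1/2}z^K,\qquad 
\binom NK=\frac{N!}{(N-|K|)!\,k_1!\cdots k_m!},
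$$
where $z\in\mathbb C^m$ and the $c_K$ are independent standard complex Gaussians, with density $\pi^{-1}e^{-|c|^2}$. Let $\mathbb D$ be the open unit disc. The *hole probability* $P_m(r,N)$ is the probability that $s_N$ has no zero in $(r\mathbb D)^m$.

On the simplex $\Sigma_m=\{x\in[0,\infty)^m:x_1+\dots+x_m\le1\}$, write $x_0=1-x_1-\dots-x_m$ and define
$$
E_r(x)=2(x_1+\dots+x_m)\log r-\sum_{i=0}^m x_i\log x_i,
\qquad I_m(r)=\int_{\Sigma_m}E_r^+(x)\,dx .
$$
Here $0\log0=0$ and $t^+=\max(t,0)$. Implied constants never depend on $N$.

**Theorem 1.** *For every $m\ge1$ and $r>0$,*
$$
\log P_m(r,N)=-I_m(r)\,N^{m+1}+O(N^m\log N). \tag{1}
$$
*The same holds for the closed polydisc. If $r\ge1$, then*
$$
I_m(r)=\int_{\Sigma_m}E_r\,dx=\frac{2m\log r}{(m+1)!}+\frac1{m!}\sum_{k=2}^{m+1}\frac1k . \tag{2}
$$

### Previous results

Following the work of Sodin and Tsirelson [8] on Gaussian entire functions, Zrebiec [11] and Shiffman, Zelditch and Zrebiec [7] showed that the logarithms of such hole probabilities have order $-N^{m+1}$.

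The main theorem of Zhu [10, Theorem 0.1] is Theorem 1 for $r\ge1$, with error $o(N^{m+1})$. For general $r>0$ he proved [10, Theorem 0.2] that
$$
-I_m(r)+o(1)\le\frac{\log P_m(r,N)}{N^{m+1}}\le-\int_{\alpha_0\Sigma_m}E_r\,dx+o(1), \tag{3}
$$
with an explicit $\alpha_0=\alpha_0(r,m)\in(0,1]$. These bounds agree only when $r\ge1$ or $m=1$.

Zhu's upper bound extends a method of Nishry [5] and studies the values of $s_N$ on a specially ordered grid. It needs:

- a multivariate Vandermonde identity and the asymptotics of a covariance determinant;
- Poisson kernel estimates for $\log|s_N|$ outside exceptional events;
- a symmetrization over permutations;
- a volume lemma.

In one variable, Nishry [6] treats general Gaussian Taylor series and bounds the determinant by averaging over the points. That proof still needs the Poisson estimates and the volume lemma.

For $m=1$ there is also a potential-theoretic approach through the joint density of the zeros. Dinh, Ghosh and Wu [2] used it to find the rate for general holes on compact Riemann surfaces, and Wu and Xie [9] obtained the error $O(N\log N)$. This approach is specific to dimension one. For $m\ge2$ I know of no other proof of Zhu's theorem and no improvement of (3).

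### What is new

1. **The proof of the upper bound.** It uses none of the tools above. Its ingredients are the factorization of a one-variable polynomial, the trivial bound for a Fourier coefficient, and Fubini's theorem.
2. **A stronger statement.** For $m\ge2$, Theorem 1 closes the gap in (3) when $r<1$, and it improves the error from $o(N^{m+1})$ to $O(N^m\log N)$.

The lower bound is the usual argument in which the constant term dominates [8, 5, 10], and the final Riemann sum is as in [10]. The triangular relation between the coefficients of a polynomial and the power sums of its reciprocal roots is given by Newton's identities. Together with bounds on the power sums, it has been used to count integer polynomials [3] and in Barvinok's approximation of zero-free polynomials [1, §2.2]. I have not seen it applied to hole probabilities.

Section 2 contains the whole proof of Theorem 1. Sections 3 and 4 are complements that recover the other results of [10].

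## 2. Proof of Theorem 1

Rescale to the unit polydisc by setting
$$
f(z)=s_N(rz)=c_0+\sum_{K\in\Lambda}\sigma_Kc_Kz^K,\qquad
\sigma_K=\binom NK^{1/2}r^{|K|},
$$
where $\Lambda=\{K:1\le|K|\le N\}$. Put $d=\#\Lambda=O(N^m)$ and
$$
S=\sum_{K\in\Lambda}(\log\sigma_K^2)^+,\qquad\text{so that}\qquad e^{-S}=\prod_{K\in\Lambda}\min(1,\sigma_K^{-2}).
$$
We shall prove that
$$
e^{-1}(2d^2)^{-d}\,e^{-S}\ \le\ P_m(r,N)\ \le\ d!\,N^{2d}\,e^{-S}, \tag{4}
$$
and then evaluate $S$.

### 2.1. The upper bound

Almost surely $c_0\ne0$. Put $u=f/c_0-1$ and define numbers $b_K$ by the expansion near the origin
$$
\log\frac{f(z)}{c_0}=u-\frac{u^2}2+\frac{u^3}3-\dots=\sum_{K\ne0}b_Kz^K .
$$
Since $u(0)=0$, the coefficient of $z^K$ in $u^2,u^3,\dots$ involves only those $c_L$ with $|L|<|K|$. Hence, for $K\in\Lambda$,
$$
b_K=\frac{\sigma_Kc_K}{c_0}+\bigl(\text{a rational function of the }c_L\text{ with }0\le|L|<|K|\bigr). \tag{5}
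$$

**Lemma 2.** *If $f$ has no zero in $\mathbb D^m$, then $|b_K|\le N$ for every $K\neq0$.*

*Proof.* Fix $z$ on the torus $|z_1|=\dots=|z_m|=1$. The polynomial $t\mapsto f(tz)$ has degree at most $N$ and no zero in $\mathbb D$. Therefore
$$
f(tz)=c_0\prod_{i=1}^N(1-w_it)\qquad\text{with all }|w_i|\le1,
$$
where some $w_i$ may be $0$. Taking logarithms near $t=0$ and comparing the coefficients of $t^k$ gives
$$
\sum_{|K|=k}b_Kz^K=-\frac1k\sum_{i=1}^Nw_i^k .
$$
So the left side has modulus at most $N$ at every point of the torus. Its Fourier coefficients $b_K$ obey the same bound. ∎

**Lemma 3.** *Let $c_0,\dots,c_d$ be independent standard complex Gaussians, and let*
$$
b_j=\frac{\sigma_jc_j}{c_0}+G_j(c_0,\dots,c_{j-1})\qquad(1\le j\le d),
$$
*where $\sigma_j>0$ and the $G_j$ are measurable. Then for every $M\ge1$,*
$$
\mathbb P\bigl(|b_j|\le M\text{ for all }j\bigr)\le d!\,M^{2d}\prod_{j=1}^d\min(1,\sigma_j^{-2}).
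$$

*Proof.* Given $c_0,\dots,c_{j-1}$, the condition $|b_j|\le M$ confines $c_j$ to a disc of radius $M|c_0|/\sigma_j$. The density of $c_j$ is at most $1/\pi$. So, wherever the disc is centred, its conditional probability is at most $M^2|c_0|^2\sigma_j^{-2}$.

Use this bound for the indices with $\sigma_j>1$, say $n$ of them, and use the bound $1$ for the others. These bounds depend only on $c_0$. Integrating out $c_d,c_{d-1},\dots,c_0$ in this order therefore bounds the probability by
$$
M^{2n}\,\mathbb E|c_0|^{2n}\prod_{\sigma_j>1}\sigma_j^{-2}.
$$
Finally, $\mathbb E|c_0|^{2n}=n!$ and $n\le d$. ∎

List $\Lambda$ in order of nondecreasing $|K|$. By (5), Lemma 3 applies to $(b_K)_{K\in\Lambda}$. Together with Lemma 2 it gives
$$
P_m(r,N)\le\mathbb P\bigl(|b_K|\le N\text{ for all }K\in\Lambda\bigr)\le d!\,N^{2d}e^{-S}.
$$

### 2.2. The lower bound

Suppose that $|c_0|>1$ and that $|c_K|\le d^{-1}\min(1,\sigma_K^{-1})$ for all $K\in\Lambda$. Then $|f-c_0|\le1<|c_0|$ on the closed unit polydisc, so $f$ has no zero there.

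We have $\mathbb P(|c_0|>1)=e^{-1}$, and $\mathbb P(|c_K|\le t)=1-e^{-t^2}\ge t^2/2$ for $0\le t\le1$. By independence, our event has probability at least $e^{-1}(2d^2)^{-d}e^{-S}$.

This proves (4), for both the open and the closed polydisc. Since $d=O(N^m)$, it follows that
$$
\log P_m(r,N)=-S+O(N^m\log N). \tag{6}
$$

### 2.3. Evaluation of $S$

Stirling's formula gives $\log k!=k\log k-k+O(\log N)$ uniformly for $0\le k\le N$. Hence $\log\sigma_K^2=NE_r(K/N)+O(\log N)$ uniformly in $K$. Taking positive parts and summing, we get
$$
S=N\sum_{|K|\le N}E_r^+(K/N)+O(N^m\log N). \tag{7}
$$

The disjoint cubes $K/N+[0,1/N)^m$ with $|K|\le N$ cover $\Sigma_m$, and all but $O(N^{m-1})$ of them lie inside $\Sigma_m$. The function $E_r^+$ is bounded. It varies by $O(N^{-1}\log N)$ on each cube inside $\Sigma_m$, because $t\log t$ does so on subintervals of $[0,1]$ of length at most $m/N$. Thus
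$$
N^{-m}\sum_{|K|\le N}E_r^+(K/N)=I_m(r)+O(N^{-1}\log N).
$$
With (6) and (7), this proves (1).

If $r\ge1$, then $E_r\ge0$ on $\Sigma_m$, so $I_m(r)=\int_{\Sigma_m}E_r\,dx$. For $0\le i\le m$ and $s>0$, the beta integral gives
$$
\int_{\Sigma_m}x_i^s\,dx=\int_0^1\frac{t^s(1-t)^{m-1}}{(m-1)!}\,dt=\frac1{(s+1)\cdots(s+m)} .
$$
Its value and its derivative at $s=1$ are
$$
\int_{\Sigma_m}x_i\,dx=\frac1{(m+1)!},\qquad
\int_{\Sigma_m}x_i\log x_i\,dx=-\frac1{(m+1)!}\sum_{k=2}^{m+1}\frac1k .
$$
Substituting these in the definition of $E_r$ gives (2). Theorem 1 is proved. ∎

## 3. Comparison with Zhu's bounds

For every $\alpha\in(0,1]$ we have $\int_{\alpha\Sigma_m}E_r\,dx\le I_m(r)$. So Theorem 1 implies (3).

When $m\ge2$ and $r<1$, this inequality is strict for every $\alpha$. Equality would force $E_r\ge0$ on $\alpha\Sigma_m$ and $E_r\le0$ on the rest of $\Sigma_m$. Since $E_r(1,0,\dots,0)=2\log r<0$, we would have $\alpha<1$. Then $E_r$ would vanish on the face $x_1+\dots+x_m=\alpha$ of $\alpha\Sigma_m$. That face contains a segment, which contradicts the strict concavity of $E_r$.

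When $m=1$, the set $\{E_r\ge0\}$ is an interval $[0,\alpha_0]$. Here $\alpha_0=1$ if $r\ge1$, and otherwise $\alpha_0$ is the nonzero root of $E_r$. Direct integration gives
$$
\int_0^\alpha E_r\,dx=\frac\alpha2(2\log r+1-\log\alpha)-\frac{1-\alpha}2E_r(\alpha).
$$
Hence $I_1(r)=\frac12\alpha_0(2\log r+1-\log\alpha_0)$, which recovers [10, Corollary 0.4].

## 4. Two further results in one variable

Lemma 3 also gives the two remaining theorems of [10]. In this section $m=1$, so $d=N$.

The first result contains [10, Theorem 0.5], because $I_1(r)\ge\int_0^1E_r\,dx=\log r+\frac12$.

**Proposition 4.** *Let $\phi$ be a conformal map of $\mathbb D$ onto a bounded domain $U$, with $\phi(0)=0$, and put $r=|\phi'(0)|$. Then*
$$
\log\mathbb P(s_N\text{ has no zero in }U)\le-I_1(r)N^2+O(N\log N).
$$

*Proof.* After a rotation of $\mathbb D$ we may assume $\phi'(0)=r$. For $1\le j\le N$, the $j$th Taylor coefficient of $s_N\circ\phi$ is $\sigma_jc_j$ plus a linear combination of $c_1,\dots,c_{j-1}$. So the coefficients $b_1,\dots,b_N$ of $g=\log\bigl((s_N\circ\phi)/c_0\bigr)$ have the form required in Lemma 3.

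Suppose $s_N$ has no zero in $U$. Then $g$ extends holomorphically to $\mathbb D$, and $s_N(z)=c_0\prod_{i=1}^N(1-w_iz)$ with $|w_i|\le1/\operatorname{dist}(0,\partial U)$. As $U$ is bounded, $\operatorname{Re}g\le CN$ for some $C=C(U)\ge1$.

Carathéodory's coefficient inequality (see [4]) says that if $g=\sum_{j\ge1}b_jz^j$ is holomorphic in $\mathbb D$ and $\operatorname{Re}g\le A$, then $|b_j|\le2A$ for all $j$. Apply Lemma 3 with $M=2CN$, and evaluate $S$ as in §2.3. ∎

The second result is [10, Theorem 0.6].

**Proposition 5.** *For fixed $k\ge0$ and $r>0$,*
$$
\log\mathbb P(s_N\text{ has at most }k\text{ zeros in }r\mathbb D)=-I_1(r)N^2+o(N^2).
$$

*Proof.* The lower bound follows from Theorem 1.

For the upper bound, we first move the zeros away from the origin. For real $a$ let $T_a(z)=(z+a)/(1-az)$. The Gaussian polynomial $(1+a^2)^{-N/2}(1-az)^Ns_N(T_a(z))$ has covariance $(1+z\bar w)^N$, so it has the same law as $s_N$.

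Fix $0<\rho<r$. Choose $k+1$ distinct small values of $a$ with $T_a(\rho\mathbb D)\subset r\mathbb D$. Then choose $\varepsilon\in(0,1)$ so that the $k+1$ sets $T_a(\varepsilon\rho\mathbb D)$ are disjoint. If $s_N$ has at most $k$ zeros in $r\mathbb D$, one of these sets contains none. The probability in question is therefore at most $(k+1)\mathbb P(B)$, where $B$ is the event that $f(z)=s_N(\rho z)$ has at most $k$ zeros in $\mathbb D$ and none in $\varepsilon\mathbb D$.

Let $N\ge k$. On $B$ we can write $f(z)=c_0\prod_{i=1}^N(1-w_iz)$, with $|w_i|\le1/\varepsilon$ for $i\le k$ and $|w_i|\le1$ for $i>k$. Fix an $\varepsilon^N$-net $V$ in the disc $\{|w|\le1/\varepsilon\}$ with $e^{O(N)}$ points. For $i\le k$ pick $v_i\in V$ with $|w_i-v_i|\le\varepsilon^N$.

For $1\le j\le N$ we have $|w_i^j-v_i^j|\le j\varepsilon^{1-j}\varepsilon^N\le j$. Hence the coefficients $b_j=-\frac1j\sum_iw_i^j$ of $\log(f/c_0)$ satisfy
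$$
\Bigl|b_j+\frac{v_1^j+\dots+v_k^j}{j}\Bigr|\le k+\frac{N-k}j\le N\qquad(1\le j\le N).
$$
For each fixed $(v_1,\dots,v_k)\in V^k$, Lemma 3 applies to these shifted coefficients. A union bound over the $e^{O(N)}$ choices, followed by §2.3, gives
$$
\log\mathbb P(B)\le-I_1(\rho)N^2+O(N\log N).
$$
Divide by $N^2$, let $N\to\infty$, and then let $\rho\uparrow r$, using the continuity of $I_1$. ∎
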